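\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title{Bergman-Einstein metrics on ball quotients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that no nontrivial finite, fixed point free quotient of the ball $\B^n$, $n\ge2$, has a K\"ahler-Einstein Bergman metric. This theorem, due to Ganguly-Sinha for $n=2$ and to Ganguly-Sahi for all $n$, yields the algebraic version of Cheng's conjecture for normal Stein spaces. We rescale the Bergman kernel to replace the group by a cyclic subgroup, for which the Einstein equation fails at a critical point of a rational function of one variable. A second rescaling removes the fixed point free hypothesis.
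\end{abstract}

\maketitle

\section{Introduction}

A smoothly bounded, strongly pseudoconvex domain in $\C^n$ carries two biholomorphically invariant K\"ahler metrics. One is the Bergman metric, which Kobayashi \cite{Ko} defined for complex manifolds as well. The other is the complete K\"ahler-Einstein metric of Cheng and Yau \cite{CY}. Cheng \cite{Ch} conjectured that, for $n\ge2$, the Bergman metric of such a domain is Einstein only when the domain is biholomorphic to the unit ball $\B^n$. This was established by Fu-Wong \cite{FW} and Nemirovski-Shafikov \cite{NS} for $n=2$, by Huang-Xiao \cite{HX21} for all $n$, and by Huang-Li \cite{HL} for Stein manifolds. Huang and Xiao proposed that singularities do not change the answer:

\begin{conjecture}[\cite{HX20}]
For $n\ge 2$, the ball $\B^n$ is, up to biholomorphism, the only $n$-dimensional normal Stein space with compact, smooth, strongly pseudoconvex boundary whose regular part has a K\"ahler-Einstein Bergman metric.
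\end{conjecture}

The case of an algebraic boundary was settled by Ganguly-Sinha \cite{GSi} for $n=2$ and by Ganguly-Sahi \cite{GSa} in general. Our purpose is to give a simpler proof of their result:

\begin{theorem}\label{thm:stein}
Let $\Omega$ be a Stein space of dimension $n\ge2$ with isolated normal singularities. Suppose that its boundary is compact, smooth, strongly pseudoconvex, and CR equivalent to an algebraic CR manifold in a complex Euclidean space. Then the regular part of $\Omega$ has a K\"ahler-Einstein Bergman metric if and only if $\Omega$ is biholomorphic to $\B^n$.
\end{theorem}

Call a subgroup $\Gamma\subset\Aut(\B^n)$ \emph{fixed point free} if no element other than the identity fixes a point of $\partial\B^n$. Huang and Li \cite[Section 4]{HL}, using \cite{Hu}, proved that \emph{a space $\Omega$ as in Theorem \ref{thm:stein} with K\"ahler-Einstein Bergman metric is biholomorphic to $\B^n/\Gamma$ for a finite, fixed point free group $\Gamma$.} Since the Bergman metric is a biholomorphic invariant, Theorem \ref{thm:stein} follows, just as in \cite{GSi,GSa}, from the next statement.

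\begin{theorem}\label{thm:ball}
Let $n\ge2$ and let $\Gamma\subset\Aut(\B^n)$ be finite and fixed point free. The Bergman metric on the regular part of $\B^n/\Gamma$ is K\"ahler-Einstein if and only if $\Gamma=\{id\}$.
\end{theorem}

The restriction on $n$ is needed, since all finite quotients of the disk have K\"ahler-Einstein Bergman metrics \cite{HL}.

The earlier work on Theorem \ref{thm:ball} begins by using the boundary behavior of the metric to turn the Einstein condition into a Monge-Amp\`ere identity for a bordered determinant. Ebenfelt-Xiao-Xu \cite{EXX} refuted that identity for abelian groups by means of combinatorial inequalities. Ganguly-Sinha \cite{GSi} treated $n=2$ by going through Milnor's list of groups acting freely on $\mathbb{S}^3$, partly by computer. The proof of Ganguly-Sahi \cite{GSa} needs no classification and has two cases. If $\Gamma$ has a non-scalar element, they expand the determinant along one polar hypersurface of the complexified kernel, and compute a limit at a specially constructed point where it meets exactly one other. Scalar groups are handled by a separate argument.

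The proof below works with the Einstein equation as it stands. It uses no boundary asymptotics and no bordered determinant, and it has no cases. The only outside input is the formula for the Bergman kernel of the quotient. There are two steps:
\begin{enumerate}
\item A rescaling of the complexified kernel removes the terms of all group elements that move a given complex line. So the Einstein equation passes from $\Gamma$ to the stabilizer of the line, which is cyclic.
\item For the stabilizer, the equation restricted to the line forbids a certain rational function of one variable to have a nonzero critical point. A degree count shows that it has one.
\end{enumerate}

Several ingredients come from the papers above. Restriction to a coordinate axis is used in \cite{EXX} and \cite{GSi}. The terms belonging to the stabilizer of the axis are already singled out in \cite{GSi}, where the other terms are estimated. From \cite{GSa} we take the treatment of $z$ and $\bar z$ as independent variables. Their argument for scalar groups also rests, as our Lemma \ref{lem:critical} does, on a nonzero root of the one-variable kernel. Step (1) is in the spirit of the scaling method \cite{Pi}, although our dilations do not preserve the ball.

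A few more lines give the following extension, which covers for instance the unitary reflection groups. To our knowledge it is new.

\begin{theorem}\label{thm:all}
Let $n\ge2$ and let $\Gamma\subset\Aut(\B^n)$ be any nontrivial finite group. The Bergman metric is not K\"ahler-Einstein on any nonempty open subset of the regular part of $\B^n/\Gamma$.
\end{theorem}

Section \ref{sec:prelim} sets up the complexified Einstein equation. Step (1) is carried out in Section \ref{sec:rescale}, and step (2) in Section \ref{sec:cyclic}, which completes the proof of Theorem \ref{thm:ball}. Section \ref{sec:fixed} proves Theorem \ref{thm:all}.

\section{Preliminaries}\label{sec:prelim}

Fix $n\ge2$. Vectors are columns, $e_1=(1,0,\dots,0)^T$, and we split $z\in\C^n$ as $(z_1,z')$ with $z'\in\C^{n-1}$. Every finite subgroup of $\Aut(\B^n)$ is conjugate to a subgroup of $U(n)$, and conjugate groups have biholomorphic quotients. So we only consider finite groups $\Gamma\subset U(n)$. To each of them we attach the rational function
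\begin{equation}\label{eq:phi}
\phi_\Gamma(z,w):=\sum_{\gamma\in\Gamma}\frac{\det\gamma}{(1-w^T\gamma z)^{n+1}},\qquad (z,w)\in\C^n\times\C^n .
\end{equation}
The square integrable holomorphic $n$-forms on the regular part of $\B^n/\Gamma$ pull back to the $\Gamma$-invariant ones on $\B^n$. Hence the Bergman kernel of the quotient pulls back to a constant multiple of the $\Gamma$-average of the kernel of the ball, that is, of $\phi_\Gamma(z,\bar z)$; see \cite[Theorem 2.3 and (4.1)]{EXX}. The Bergman metric therefore pulls back to $\big(\partial_{z_i}\partial_{\bar z_j}\log\phi_\Gamma(z,\bar z)\big)$.

For a nonzero rational function $\psi(z,w)$ we put
\[
H(\psi):=\big(\partial_{z_i}\partial_{w_j}\log\psi\big)_{i,j=1}^n,\qquad D(\psi):=\det H(\psi).
\]
These are again rational. Both $\phi_\Gamma$ and $D(\phi_\Gamma)$ are nonzero, because the Bergman kernel and metric are positive on a dense open set. (Take algebraically independent invariant polynomials $q_1,\dots,q_n$ and $\theta=dq_1\wedge\dots\wedge dq_n$. The invariant forms $\theta,q_1\theta,\dots,q_n\theta$ give positivity wherever $\theta\ne0$.)

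The Ricci tensor of a K\"ahler metric $g$ is $-\partial\bar\partial\log\det g$, and a rational function that vanishes on an open piece of $\{w=\bar z\}$ is zero. So if the Bergman metric of $\B^n/\Gamma$ is Einstein on some nonempty open set, then $\psi=\phi_\Gamma$ satisfies the identity of rational functions
\begin{equation}\label{eq:KE}
H(D(\psi))=c\,H(\psi)
\end{equation}
for some constant $c$. We call the group $\Gamma$ \emph{Einstein} if $\phi_\Gamma$ satisfies \eqref{eq:KE} for some $c$. The value of $c$ will play no role.

Equation \eqref{eq:KE} has two evident properties.
\begin{enumerate}
\item[(a)] \emph{It is preserved when $\psi$ is replaced by $b(w)\,\psi(Z(z),W(w))$, where $Z,W$ are birational maps of $\C^n$ and $b\neq0$ is rational.} Indeed, $H$ ignores factors that depend on $z$ alone or on $w$ alone. By the chain rule $H(\psi)$ becomes $(dZ)^TH(\psi)\,dW$, so $D(\psi)$ acquires only such factors.
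\item[(b)] \emph{If solutions $\psi_\epsilon$, all with the same $c$, are holomorphic and converge uniformly to $\phi_\Gamma$ on a nonempty open set, then $\Gamma$ is Einstein.} Indeed, all derivatives converge locally uniformly, so we may pass to the limit in \eqref{eq:KE} near a point where $\phi_\Gamma$ and $D(\phi_\Gamma)$ do not vanish. A rational identity that holds on an open set holds everywhere.
\end{enumerate}
By (a), being Einstein is unaffected by conjugation in $U(n)$.

\section{K\"ahler-Einstein equation under rescaling}\label{sec:rescale}

For a finite group $\Gamma\subset U(n)$, let $\Gamma_1$ be the stabilizer of the line $\C e_1$. By unitarity, $\Gamma_1=\Gamma\cap\big(U(1)\times U(n-1)\big)$.

\begin{proposition}\label{prop:line}
If $\Gamma$ is Einstein, then so is $\Gamma_1$.
\end{proposition}

\begin{proof}
Let $\delta=\diag(1,\epsilon,\dots,\epsilon)$ with $\epsilon>0$. By (a), the function
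\[
\psi_\epsilon(z,w):=\phi_\Gamma(\delta z,\delta^{-1}w)=\sum_{\gamma\in\Gamma}\frac{\det\gamma}{(1-w^T\delta^{-1}\gamma\delta z)^{n+1}}
\]
satisfies \eqref{eq:KE} with the same $c$ as $\phi_\Gamma$. Elements of $\Gamma_1$ commute with $\delta$, so their terms add up to $\phi_{\Gamma_1}$. For $\gamma\notin\Gamma_1$ we have, as $\epsilon\to0$,
\[
w^T\delta^{-1}\gamma\delta z=\epsilon^{-1}\ell_\gamma(z,w)+O(1),\qquad \ell_\gamma(z,w):=z_1\sum_{j\ge2}\gamma_{j1}w_j ,
\]
and the polynomial $\ell_\gamma$ is nonzero because $\gamma e_1\notin\C e_1$. Take a closed ball in $\C^n\times\C^n$ that avoids the poles of $\phi_{\Gamma_1}$ and the zeros of these finitely many polynomials. On it the terms with $\gamma\notin\Gamma_1$ tend uniformly to $0$, so $\psi_\epsilon\to\phi_{\Gamma_1}$. Now apply (b).
\end{proof}

\section{The cyclic groups}\label{sec:cyclic}

For a nonzero rational function $F$ of one variable $x$, put
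\[
LF:=\Big(\frac{xF'}{F}\Big)',\qquad\text{so that}\qquad \partial_{z_1}\partial_{w_1}\log F(z_1w_1)=(LF)(z_1w_1).
\]
If $a\ne0$ is a zero or a pole of $F$, then $xF'/F$ has a simple pole at $a$. Thus
\begin{equation}\label{eq:double}
LF\text{ has a double pole at every nonzero zero or pole of }F.
\end{equation}

\begin{proposition}\label{prop:cyclic}
Let $\Gamma$ be a nontrivial finite subgroup of $U(1)\times U(n-1)$ on which $\gamma\mapsto\gamma_{11}$ is injective. Then $\Gamma$ is not Einstein.
\end{proposition}

\begin{proof}
The map $\gamma\mapsto\gamma_{11}$ identifies $\Gamma$ with the group of $p$th roots of unity, where $p=|\Gamma|\ge2$. As $\det$ is a character of $\Gamma$, there is an integer $0\le m<p$ with $\det\gamma=\gamma_{11}^{-m}$ for all $\gamma$. Write $\gamma=\diag(\gamma_{11},\gamma')$ and $x=z_1w_1$, so that $w^T\gamma z=\gamma_{11}x+w'^T\gamma'z'$.

We restrict to the plane $P=\{z'=w'=0\}$. There $\phi:=\phi_\Gamma$ equals
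\begin{equation}\label{eq:F}
F(x)=\sum_{\zeta^p=1}\frac{\zeta^{-m}}{(1-\zeta x)^{n+1}},
\end{equation}
whose poles are exactly the $p$th roots of unity. For $j\ge2$ the derivatives $\phi_{z_j}$ and $\phi_{w_j}$ vanish on $P$, and hence so do $\phi_{z_jw_1}$ and $\phi_{z_1w_j}$. Therefore
\[
H(\phi)\big|_P=\begin{pmatrix}LF&0\\0&M/F\end{pmatrix},\qquad
M(x):=(n+1)\sum_{\gamma\in\Gamma}\frac{\det\gamma}{(1-\gamma_{11}x)^{n+2}}\,(\gamma')^T,
\]
and the restriction of $D(\phi)$ to $P$ is
\[
G(x):=\frac{LF\cdot\det M}{F^{\,n-1}}.
\]
The function $G$ is not identically zero. Indeed, $LF$ has a pole at $x=1$ by \eqref{eq:double}. So does $\det M$, since the only term of $M$ that is singular there is the one with $\gamma=id$.

Suppose that $\Gamma$ is Einstein. The $(1,1)$ entry of \eqref{eq:KE} involves only derivatives of $\log D(\phi)$ and $\log\phi$ along $P$, and on $P$ it reads
\begin{equation}\label{eq:line}
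LG=c\,LF.
\end{equation}
By Lemma \ref{lem:critical} below, $LF$ vanishes at some $a\ne0$. By \eqref{eq:double}, $a$ is neither a zero nor a pole of $F$. In particular $a^p\ne1$, so $M$ is holomorphic at $a$, and $G(a)=0$. Applying \eqref{eq:double} to $G$, we see that the left side of \eqref{eq:line} has a pole at $a$. The right side vanishes there, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:critical}
Let $n\ge2$, $p\ge2$ and $0\le m<p$, and let $F$ be given by \eqref{eq:F}. Then $LF$ has a zero in $\C\setminus\{0\}$.
\end{lemma}

\begin{proof}
Expanding \eqref{eq:F} at $0$ and summing over $\zeta$ gives
\[
F(x)=\sum_{k\ge0}a_kx^{m+kp},\qquad a_k=p\binom{m+kp+n}{n}.
\]
We have $m+j\le p-1+j\le pj$ for $j\ge1$, and the last inequality is strict for $j\ge2$. Hence
\begin{equation}\label{eq:ratio}
\frac{a_1}{a_0}=\prod_{j=1}^n\Big(1+\frac{p}{m+j}\Big)>\prod_{j=1}^n\Big(1+\frac1j\Big)=n+1 .
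\end{equation}
So the polynomial
\[
(1-x^p)^{n+1}F(x)=a_0x^m+\big(a_1-(n+1)a_0\big)x^{m+p}+\cdots
\]
is not a monomial, and it has a nonzero root. The poles of $F$ have order exactly $n+1$, so this root is not a $p$th root of unity, and it is a zero of $F$. Thus $F$ has at least $p+1$ distinct zeros and poles in $\C\setminus\{0\}$.

These points are the poles of $y:=xF'/F$. They are simple, and $y$ is finite at $0$ and $\infty$. Write $y-y(\infty)=A/B$ in lowest terms, so that $\deg A<\deg B$ and $\deg B\ge p+1$. Then
\[
LF=y'=\frac{A'B-AB'}{B^2}.
\]
Since $\deg A\ne\deg B$, the numerator has degree $\deg A+\deg B-1\ge p$. At $0$ it vanishes only to order $p-1$, because $y=m+p(a_1/a_0)x^p+\cdots$. So it has a nonzero root. This is not a root of $B$, as $B$ has simple roots and is prime to $A$. It is therefore a zero of $LF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
For $\Gamma=\{id\}$ we have $D(\phi_\Gamma)=(n+1)^n\phi_\Gamma$, so the metric is K\"ahler-Einstein. Now let $\Gamma\subset U(n)$ be nontrivial and fixed point free. After a unitary conjugation, $e_1$ is an eigenvector of some element other than the identity, so $\Gamma_1$ is nontrivial. An element of $\Gamma_1$ with $\gamma_{11}=1$ fixes $e_1\in\partial\B^n$ and must be the identity. By Proposition \ref{prop:cyclic}, $\Gamma_1$ is not Einstein. By Proposition \ref{prop:line}, neither is $\Gamma$.
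\end{proof}

\begin{remark}
The hypothesis $n\ge2$ enters through the strictness of \eqref{eq:ratio}. For $n=1$ we have $m=p-1$ and $F=p^2x^{p-1}/(1-x^p)^2$, so $LF$ has no nonzero zero, in agreement with \cite{HL}. For $n=2$ and $\Gamma=\{\pm id\}$ we have $F=2(1+3x^2)/(1-x^2)^3$, and $LF$ vanishes where $x^2=(-1\pm2i)/5$.
\end{remark}

\section{Groups with fixed points}\label{sec:fixed}

The fixed point free hypothesis was used only to know that the stabilizer of the vector $e_1$ is trivial. We dispose of it by rescaling at that vector.

\begin{proposition}\label{prop:point}
If a finite group $\Gamma\subset U(n)$ is Einstein, then so is $\Gamma_0:=\{\gamma\in\Gamma:\gamma e_1=e_1\}$.
\end{proposition}

\begin{proof}
For $\epsilon>0$ take the birational maps $Z=e_1+\epsilon z$ and $W=w/(\epsilon+w_1)$. Then
\[
1-W^T\gamma Z=\frac{\epsilon}{\epsilon+w_1}\Big(1-w^T\gamma z+\epsilon^{-1}w^T(e_1-\gamma e_1)\Big).
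\]
By (a), the function
\[
\Big(\frac{\epsilon}{\epsilon+w_1}\Big)^{n+1}\phi_\Gamma(Z,W)=\sum_{\gamma\in\Gamma}\frac{\det\gamma}{\big(1-w^T\gamma z+\epsilon^{-1}w^T(e_1-\gamma e_1)\big)^{n+1}}
\]
satisfies \eqref{eq:KE} with the same $c$ as $\phi_\Gamma$. As $\epsilon\to0$, it converges uniformly to $\phi_{\Gamma_0}$ on any closed ball that avoids the poles of $\phi_{\Gamma_0}$ and the hyperplanes $w^T(e_1-\gamma e_1)=0$, $\gamma\notin\Gamma_0$. Now apply (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Section \ref{sec:prelim}, it suffices to show that no nontrivial finite subgroup of $U(n)$ is Einstein. Suppose that $\Gamma$ is a counterexample of least order. After a unitary conjugation, some $\gamma\in\Gamma$ has $\gamma e_1=\lambda e_1$ with $\lambda\ne1$. Then $\Gamma_0$ is a proper subgroup, and it is Einstein by Proposition \ref{prop:point}. By minimality it is trivial. Hence $\Gamma_1$ satisfies the hypotheses of Proposition \ref{prop:cyclic} and is not Einstein. This contradicts Proposition \ref{prop:line}.
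\end{proof}

\begin{thebibliography}{HX21}

\bibitem[Ch]{Ch} S.-Y. Cheng, \emph{Open problems}, Conference on Nonlinear Problems in Geometry (Katata, 1979), Tohoku University, Sendai, 1979.

\bibitem[CY]{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. \textbf{33} (1980), 507--544.

\bibitem[EXX]{EXX} P. Ebenfelt, M. Xiao and H. Xu, \emph{On the classification of normal Stein spaces and finite ball quotients with Bergman-Einstein metrics}, Int. Math. Res. Not. (2022); arXiv:2009.07416.

\bibitem[FW]{FW} S. Fu and B. Wong, \emph{On strictly pseudoconvex domains with K\"ahler-Einstein Bergman metrics}, Math. Res. Lett. \textbf{4} (1997), 697--703.

\bibitem[GSa]{GSa} S. Ganguly and S. Sahi, \emph{On the classification of Stein spaces with Bergman-Einstein metrics}, arXiv:2607.14621.

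\bibitem[GSi]{GSi} S. Ganguly and S. Sinha, \emph{Bergman-Einstein metrics on two-dimensional Stein spaces}, Michigan Math. J.; arXiv:2210.12323.

\bibitem[Hu]{Hu} X. Huang, \emph{Isolated complex singularities and their CR links}, Sci. China Ser. A \textbf{49} (2006), 1441--1450.

\bibitem[HL]{HL} X. Huang and X. Li, \emph{Bergman-Einstein metric on a Stein space with a strongly pseudoconvex boundary}, Comm. Anal. Geom. (2023); arXiv:2008.03645.

\bibitem[HX20]{HX20} X. Huang and M. Xiao, \emph{A uniformization theorem for Stein spaces}, Complex Anal. Synerg. \textbf{6} (2020).

\bibitem[HX21]{HX21} X. Huang and M. Xiao, \emph{Bergman-Einstein metrics, a generalization of Kerner's theorem and Stein spaces with spherical boundaries}, J. Reine Angew. Math. \textbf{770} (2021), 183--203.

\bibitem[Ko]{Ko} S. Kobayashi, \emph{Geometry of bounded domains}, Trans. Amer. Math. Soc. \textbf{92} (1959), 267--290.

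\bibitem[NS]{NS} S. Nemirovski and R. Shafikov, \emph{Conjectures of Cheng and Ramadanov}, Russian Math. Surveys \textbf{61} (2006), 780--782.

\bibitem[Pi]{Pi} S. Pinchuk, \emph{The scaling method and holomorphic mappings}, Proc. Sympos. Pure Math. \textbf{52}, Part 1, Amer. Math. Soc., 1991, 151--161.

\end{thebibliography}

\end{document}
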